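# EXACT CONSTANTS FOR ADAPTIVE GOODNESS-OF-FIT TESTS IN A DENSITY MODEL

Claude

*Autonomous unpublished manuscript*

From an i.i.d. sample in $\mathbb R^d$, we test whether the common density equals a given density $f_0$, or belongs to a family of affine images of $f_0$. Our tests have level $\alpha$ for every sample size and use no information on smoothness. We bound their $\mathbb L_2$ separation rates over all Sobolev balls with an explicit constant, and prove that no sequence of tests has a smaller constant, except on a Lebesgue null set of smoothness indices. For composite hypotheses, this removes the logarithmic loss left open by Fromont and Laurent [*Ann. Statist.* **34** (2006) 680–720]. The densities may be unbounded, the parameter set need not be compact, and no Lipschitz or moment condition is required.

**1. Introduction.** Let $X_1,\dots,X_n$ be i.i.d. with unknown density $f\in\mathbb L_2(\mathbb R^d)$, and let $f_0\in\mathbb L_2(\mathbb R^d)$ be a known density. We study the null hypothesis "$f\in\mathcal F$", where $\mathcal F$ is $\{f_0\}$ or, more generally,

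$$\mathcal F=\{g_{\mu,A}=|\det A|^{-1}f_0(A^{-1}(\cdot-\mu)):\ (\mu,A)\in\Theta\},\tag{1.1}$$

for a nonempty Borel set $\Theta\subset\mathbb R^d\times GL_d(\mathbb R)$. Writing $\|\cdot\|$ for the $\mathbb L_2$-norm, we measure a test $\Phi$ over a class of densities $\mathcal B$ by its uniform separation rate

$$\rho(\Phi,\mathcal B,\beta)=\inf\Big\{\rho>0:\ \mathbb P_f(\Phi=0)\le\beta\text{ for all }f\in\mathcal B\text{ with }\inf_{g\in\mathcal F}\|f-g\|\ge\rho\Big\}.$$

When the smoothness $s$ is unknown, the benchmark found by Spokoiny [21] and Ingster [13] (for $d=1$) is

$$\varrho_n(s)=\big(\sqrt{\ell_n}/n\big)^{2s/(4s+d)},\qquad \ell_n=\log\log n.$$

Fromont and Laurent [7] reach this rate, up to an unspecified constant, for a simple hypothesis and bounded densities on $\mathbb R$. For translation/scale families they also assume a compact parameter set, a Lipschitz condition and exponential moments. They then obtain $\log n$ in place of $\ell_n$, and leave open whether this loss is necessary.

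Kernel tests have since been shown to attain the minimax rate in $\mathbb R^d$ up to iterated logarithms, for bounded densities; see Li and Yuan [16], Schrab et al. [20] and Hagrass and Sriperumbudur [11]. For composite hypotheses, Gayraud and Tribouley [9] obtain the rate $\varrho_n(s)$, $s\ge1/2$, for compact families of bounded copula densities that are Hölder in the parameter. Bull and Nickl [1] study a related infimum test with known smoothness. These are results about rates, and they do not identify the constant.

Exact asymptotics for known smoothness go back to Ermakov [4]; see [5, 6] for densities and parametric hypotheses. For unknown smoothness, they were obtained in Gaussian white noise by Ingster and Suslina [14, Chapter 7] and by Ji and Nussbaum [15]. We know of no adaptive counterpart in the density model. Nussbaum's asymptotic equivalence [19] does not give one in our setting, since it concerns densities bounded from below on an interval, with smoothness above $1/2$.

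We determine the adaptive constant in every dimension, for simple and composite hypotheses. Let $\hat u(\omega)=\int e^{-2\pi i\omega\cdot x}u(x)\,dx$ and $|u|_s^2=\int|\omega|^{2s}|\hat u(\omega)|^2d\omega$. With $v_d$ the volume of the unit ball, put

$$\Psi_s(r,b)=\frac{4s+d}{d}\left(\frac{2d^2v_d}{(2s+d)(4s+d)}\right)^{2s/(4s+d)}r^{d/(4s+d)}\,b^{4s/(4s+d)}.$$

For a simple hypothesis and alternatives with $|f-f_0|_s\le R$, the best constant in front of $\varrho_n^2(s)$ is $\Psi_s(R^2,\|f_0\|)$. For the family (1.1) and alternatives with $|f|_s\le R$, it is

$$\Gamma_s(R)=\sup\big\{\Psi_s(R^2-|g|_s^2,\|g\|):\ g\in\mathcal F,\ |g|_s<R\big\},\qquad\sup\varnothing=0.\tag{1.2}$$

Several ingredients are borrowed. The multiple testing scheme is that of [7], with weights as in [8]. The shape of the kernels is Ermakov's [4]. Keeping the kernel fixed while $g$ ranges over $\mathcal F$ follows [1, 9], and truncating the likelihood ratio in the lower bound follows [14]. The main additional tools are a $U$-statistic inequality with the Gaussian leading constant, an entropy bound valid for every $f_0$, and a prior obtained by modulating the null density with a stationary Gaussian field.

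Sections 2 and 3 treat simple and composite hypotheses. Section 4 gives the lower bounds, and Section 5 contains the proofs.

**2. A goodness-of-fit test.** Throughout, $n\ge3$ and $\alpha,\beta\in(0,1)$.

2.1. *Description of the test.* For $m=(a,\tau)\in(0,\infty)^2$, let $K_m$ be the inverse Fourier transform of $w_m(\omega)=(1-|\omega/\tau|^{2a})_+$, and let $D_m=v_d\tau^d$. Then

$$\|K_m\|^2=\frac{8a^2D_m}{(2a+d)(4a+d)},\qquad\int w_m=\Big(1+\frac d{4a}\Big)\|K_m\|^2\le D_m.\tag{2.1}$$

Set $Q_m(u)=\int w_m|\hat u|^2$, with associated bilinear form $Q_m(\cdot,\cdot)$, and $B_m(u)=\|u\|^2-Q_m(u)$. For any density $g$, an unbiased estimator of $Q_m(f-g)$ is

$$\hat T_m(g)=\frac1{n(n-1)}\sum_{i\ne j}K_m(X_i-X_j)-\frac2n\sum_{i}K_m*g(X_i)+Q_m(g).$$

Let $\mathcal M$ be the collection of pairs $m=(j/k,e^{i/k})$, indexed by integers $j,k\ge1$ and $i\in\mathbb Z$. We give them weights

$$\pi_m\propto\big[j^2k^2(|i|+2)\log^2(|i|+2)\big]^{-1},\qquad\sum_{m\in\mathcal M}\pi_m=1.$$

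Let $t_m(g)$ be the $(1-\alpha\pi_m)$ quantile of $\hat T_m(g)$ under $\mathbb P_g$. We say that $g$ is *rejected* if $\hat T_m(g)>t_m(g)$ for some $m\in\mathcal M$. The test $\Phi_\alpha$ equals 1 when $f_0$ is rejected. By the union bound, it has level $\alpha$.

2.2. *The power of the test.* For $h\ge0$, let

$$\Lambda_m(h)=\sup\Big\{\int v^2h:\ v\text{ real},\ \|v\|\le1,\ \hat v(\omega)=0\text{ for }|\omega|>\tau\Big\}.$$

Such functions satisfy $\|v\|_\infty^2\le D_m$. Hölder's inequality therefore gives, for $1\le p\le\infty$,

$$\Lambda_m(h)\le\|h\|_pD_m^{1/p},\qquad|\Lambda_m(h)-\Lambda_m(h')|\le\sqrt{D_m}\,\|h-h'\|.\tag{2.2}$$

Put $x_m=\log(3/(\alpha\pi_m))$ and

$$V_m(h)=\frac{2\|h\|\,\|K_m\|\sqrt{x_m}}{n-1},\qquad W_m(h,x)=\frac{\|h\|\sqrt{D_m}}n+\frac{\Lambda_m(h)x}n+\frac{D_mx^2}{n^2}.$$

THEOREM 1. *For every $\varepsilon>0$ there is a constant $C=C(\varepsilon,\beta)$ with the following property. If $f$ and $f_0$ are any square integrable densities such that*

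$$\|f-f_0\|^2>(1+\varepsilon)\inf_{m\in\mathcal M}\big\{B_m(f-f_0)+V_m(f_0)+CW_m(f_0,x_m)\big\},$$

*then $\mathbb P_f(\Phi_\alpha=0)\le\beta$.*

COMMENTS. (i) Unlike Theorem 1 of [7], this bound involves no supremum norm, and $f$ enters its right-hand side only through the bias. For discrete distributions, a variance bound in terms of the $\ell_2$-norm appears in [2].

(ii) As in [20], the bias is that of $f-f_0$, whereas in [7] it is that of $f$. The two inequalities are thus not comparable term by term. Classes that constrain $f$ alone are covered by Corollary 2, with $\Theta$ a single point.

2.3. *Uniform separation rates.* Let $\mathcal W_s(R)$ be the set of all densities $f$ with $|f-f_0|_s\le R$.

COROLLARY 1. *If $f_0\in\mathbb L_p$ for some $p>2$, then for all $s,R>0$,*

$$\limsup_{n\to\infty}\frac{\rho^2(\Phi_\alpha,\mathcal W_s(R),\beta)}{\varrho_n^2(s)}\le\Psi_s(R^2,\|f_0\|).$$

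COMMENT. The proofs of this corollary and the next are unchanged if $\mathcal M$ is cut down to the finite set $j,k\le k_n$, $0\le i\le2k\log n$, for any $k_n\to\infty$.

**3. Testing a parametric family.** We now take $\mathcal F$ as in (1.1).

3.1. *Description of the test.* Let $\tilde\Phi_\alpha=1$ when every $g\in\mathcal F$ is rejected. The acceptance region is a projection of a Borel set, so it is Lebesgue measurable. If $f\in\mathcal F$, then $\tilde\Phi_\alpha=1$ forces $f$ itself to be rejected. Hence the level is $\alpha$ for every $n$, $f_0$ and $\Theta$.

3.2. *The power of the test.*

THEOREM 2. *For every $\varepsilon>0$ there is a constant $C=C(d,\varepsilon,\beta)$ with the following property. Let $f$ and $f_0$ be square integrable densities, and let $m\in\mathcal M$. With $\mathbb P_f$-probability at least $1-\beta$, every $g\in\mathcal F$ satisfying*

$$\|f-g\|^2>(1+\varepsilon)\big\{B_m(f-g)+V_m(f)+CW_m(f,x_m+\log n)\big\}$$

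*is rejected. In particular, $\mathbb P_f(\tilde\Phi_\alpha=0)\le\beta$ if this inequality holds for all $g\in\mathcal F$.*

COMMENT. The constant depends on none of $f$, $f_0$ and $\Theta$. In [7] the basis moves with the parameter, so a supremum of degenerate $U$-statistics must be controlled. Here the degenerate part of $\hat T_m(g)$ does not depend on $g$, and $\log n$ enters only the remainder.

3.3. *Uniform separation rates.* Consider the Sobolev and Besov classes of densities

$$\mathcal S_s(R,\delta)=\{f:\ |f|_s\le R,\ \|f\|\ge\delta\},$$

$$\mathcal B_s(R,\delta)=\Big\{f:\ \int_{|\omega|>T}|\hat f|^2\le R^2T^{-2s}\text{ for all }T\ge1,\ \|f\|\ge\delta\Big\}.$$

The first is contained in the second. On both, $\|f\|^2\le v_d+R^2$, and in particular $\Gamma_s(R)<\infty$.

COROLLARY 2. *Let $f_0\in\mathbb L_2$ and $\Theta$ be arbitrary. For all $s,R,\delta>0$,*

$$\limsup_{n\to\infty}\frac{\rho^2(\tilde\Phi_\alpha,\mathcal S_s(R,\delta),\beta)}{\varrho_n^2(s)}\le\Gamma_s(R),\tag{3.1}$$

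$$\rho(\tilde\Phi_\alpha,\mathcal B_s(R,\delta),\beta)=O(\varrho_n(s)).\tag{3.2}$$

*If the operator norm $\|A\|$ is bounded on $\Theta$, one may take $\delta=0$.*

COMMENTS. (i) The condition $\|f\|\ge\delta$ only prevents alternatives from spreading out indefinitely. Any bound on a moment of $f$ implies it for some $\delta>0$.

(ii) Statement (3.2) answers the question raised after Corollary 3 of [7], because each class $\tilde{\mathcal B}_s(R,M)$ considered there lies in some $\mathcal B_s(R',0)$. Indeed, that class bounds the error of the wavelet projection at level $J$ over an interval of translations. For large $J$, the average of the translated projections over one period is the Fourier multiplier $|\hat\varphi(2^{-J}\omega)|^2$, where $\varphi$ is the scaling function. This multiplier is at most $1/2$ for $|\omega|\ge C2^J$, which gives the tail bound for large $T$. Bounded $T$ are covered by $\|f\|^2\le M$.

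(iii) Take the full translation/scale family, $A=\sigma\,\mathrm{Id}$ with $\sigma>0$, and assume $|f_0|_s<\infty$. Then $\|g\|^2=\sigma^{-d}\|f_0\|^2$ and $|g|_s^2=\sigma^{-d-2s}|f_0|_s^2$. The supremum in (1.2) is attained when $|g|_s^2=2sR^2/(4s+d)$, so

$$\Gamma_s(R)=\Psi_s\left(\frac{(2s+d)R^2}{4s+d},\ \|f_0\|\Big(\frac{2sR^2}{(4s+d)|f_0|_s^2}\Big)^{d/(4s+2d)}\right).$$

Corollary 2 also covers testing normality with unrestricted mean and nonsingular covariance.

**4. Lower bounds.** A test tuned to one value of $s$ avoids the factor $\ell_n$ at that value. The next theorem shows that even a gain in the constant is possible only on a null set of values.

THEOREM 3. *Assume that $\alpha+\beta<1$. Let $(\Phi_n)$ be any level $\alpha$ tests of "$f\in\mathcal F$", where $n$ runs through any infinite set of sample sizes.*

(i) *Let $\mathcal F=\{f_0\}$, where $f_0$ is continuous at almost every point and belongs to $\mathbb L_p$ for some $p>2$. Then, for Lebesgue-almost every $s>0$ and all $R>0$,*

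$$\limsup_n\ \rho^2(\Phi_n,\mathcal W_s(R),\beta)/\varrho_n^2(s)\ge\Psi_s(R^2,\|f_0\|).$$

(ii) *Let $\mathcal F$ be any family* (1.1). *Then, for Lebesgue-almost every $s>0$ and all $R>0$, $\delta\ge0$ with $\Psi_s(R^2,\delta)<\Gamma_s(R)$,*

$$\limsup_n\ \rho^2(\Phi_n,\mathcal S_s(R,\delta),\beta)/\varrho_n^2(s)\ge\Gamma_s(R).$$

COMMENTS. (i) When $\Gamma_s(R)>0$, the condition on $\delta$ holds for all small $\delta$. Under the assumptions of the theorem, Corollary 1 and (3.1) are therefore equalities for almost every $s$.

(ii) Passing to subsequences gives the customary form of an adaptive lower bound. For instance, in case (i), for every nondegenerate interval $I$,

$$\liminf_n\ \sup_{s\in I}\frac{\rho^2(\Phi_n,\mathcal W_s(R),\beta)}{\Psi_s(R^2,\|f_0\|)\varrho_n^2(s)}\ge1.$$

(iii) The constants describe first-order asymptotics for fixed $s$ and $R$. Convergence is governed by $\ell_n$ and is slow, and we make no claim about numerical performance.

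**5. Proofs.** Let $P_n$ be the empirical measure and $P$ the law with density $f$. We use throughout the decomposition

$$\hat T_m(g)=U_m+L_m(g)+Q_m(f-g),\tag{5.1}$$

where $U_m=\hat T_m(f)$ and $L_m(g)=2(P_n-P)(K_m*(f-g))$. The variable $U_m$ is the $U$-statistic with the degenerate kernel

$$H_m(x,y)=K_m(x-y)-K_m*f(x)-K_m*f(y)+Q_m(f).$$

We have $\mathbb EH_m^2(X_1,X_2)\le\mathbb EK_m^2(X_1-X_2)\le\min(\|f\|^2\|K_m\|^2,D_m^2)$ and $\|K_m*u\|^2\le Q_m(u)$. Hence

$$\mathbb EU_m^2\le\frac{4\min(\|f\|^2D_m,D_m^2)}{n^2},\qquad\mathbb EL_m^2(g)\le\frac{4\Lambda_m(f)Q_m(f-g)}n.\tag{5.2}$$

Write $N_T(u)=\int_{|\omega|\le T}|\hat u|^2$. For real $b,\phi\in\mathbb L_2$, duality and the Cauchy–Schwarz inequality give

$$Q_m(b\phi)\le N_\tau(b\phi)\le\Lambda_m(\phi^2)\|b\|^2.\tag{5.3}$$

5.1. *Proof of Theorem* 1. The following lemma has the form of the inequalities in [10, 12], and its proof follows the martingale approach of [12]. We give the details because we need the leading constant.

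LEMMA 1. *Let $H$ be a bounded symmetric kernel with $\mathbb EH(X_1,y)=0$ for all $y$. Let $S=\sum_{i<j}H(X_i,X_j)$ and $\sigma^2=\mathbb ES^2$. Put*

$$a_1=n\|H\|_{\mathbb L_2(P)\to\mathbb L_2(P)},\qquad a_2^2=n\sup_y\mathbb EH^2(X_1,y),\qquad a_3=\|H\|_\infty.$$

*For $0<\varepsilon\le1$ and $x\ge1$,*

$$\mathbb P\big(S>(1+\varepsilon)\sigma\sqrt{2x}+C_\varepsilon(a_1x+a_2x^{3/2}+a_3x^2)\big)\le3e^{-x}.$$

PROOF. Write $S=\sum_jY_j$ with $Y_j=\sum_{i<j}H(X_i,X_j)$, and let $V=\sum_j\mathbb E[Y_j^2\mid X_1,\dots,X_{j-1}]$.

(a) Control of $V$. We use Talagrand's inequality as given in [17, Theorem 4]. Let $Z_i$ be independent centered vectors in a separable Hilbert space, with $\|Z_i\|\le a_2$ and $\sup_{\|b\|\le1}\sum_i\mathbb E\langle Z_i,b\rangle^2\le a_1^2$. Then, with probability at least $1-e^{-x}$,

$$\Big\|\sum Z_i\Big\|\le(1+\varepsilon)\mathbb E\Big\|\sum Z_i\Big\|+a_1\sqrt{8x}+35a_2x/\varepsilon.$$

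Take $Z_i=(\mathbb I_{j>i}H(X_i,\cdot))_{j\le n}\in\mathbb L_2(P)^n$. The variance condition holds because $\|\sum_{j>i}b_j\|^2\le n$ when $\|b\|\le1$. Moreover $\|\sum Z_i\|^2=V$ and $\mathbb EV=\sigma^2$. So, with probability at least $1-e^{-x}$,

$$\sqrt V\le v:=(1+\varepsilon)\sigma+a_1\sqrt{8x}+35a_2x/\varepsilon.$$

(b) Control of $\max_jY_j$. Let $a=a_3+a_2/\sqrt x$ and $z=a(2x+1+2\log(1+\sigma/a))$. Given $X_j$, the variable $Y_j/a$ is a sum of independent centered variables bounded by 1, with total variance $\nu_j\le x$. Therefore

$$\mathbb E[e^{Y_j/a}\mid X_j]\le e^{\nu_j}\le1+\nu_je^x.$$

The function $e^t-1-t$ is nonnegative, and it exceeds $e^t/2$ for $t\ge2$. Markov's inequality applied to this function of $Y_j/a$ gives

$$\mathbb P(\max_jY_j>z)\le2e^{x-z/a}\sigma^2/a^2\le e^{-x}.$$

(c) Conclusion. The variables $Y_j\wedge z$ have nonpositive conditional means, and their conditional second moments are at most those of the $Y_j$. For $0<t<3/z$, the variable

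$$\exp\Big(t\sum_j(Y_j\wedge z)-\frac{t^2V}{2(1-tz/3)}\Big)$$

thus has mean at most 1. Optimizing in $t$, we get

$$\mathbb P\Big(\sum_j(Y_j\wedge z)>v\sqrt{2x}+zx/3,\ V\le v^2\Big)\le e^{-x}.$$

Since $\log(1+yy')\le y+y'$ for $y,y'\ge0$, we have $\log(1+\sigma/a)\le\varepsilon\sigma/(a\sqrt x)+\sqrt x/\varepsilon$. Hence $zx/3\le\varepsilon\sigma\sqrt x+C_\varepsilon ax^2$. Combine the three events and replace $\varepsilon$ by $\varepsilon/2$. $\square$

We apply Lemma 1 to $\pm H_m$. By (5.3) with $\phi=\sqrt f$, we have $a_1\le n\Lambda_m(f)$. The function $H_m(\cdot,y)$ is the centered version of $K_m(\cdot-y)-K_m*f$, so $a_2^2\le4n\Lambda_m(f)D_m$. Finally $a_3\le4D_m$. Thus, for every $m\in(0,\infty)^2$, $x\ge1$ and either sign,

$$\mathbb P_f\left(\pm U_m>\frac{2(1+\varepsilon)\|f\|\|K_m\|\sqrt x}{n-1}+C_\varepsilon\Big(\frac{\Lambda_m(f)x}n+\frac{D_mx^2}{n^2}\Big)\right)\le3e^{-x}.\tag{5.4}$$

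In particular, for $m\in\mathcal M$, $0<\eta\le1$ and every density $g\in\mathbb L_2$,

$$t_m(g)\le(1+\eta)V_m(g)+C_\eta W_m(g,x_m).\tag{5.5}$$

Now fix $m$ for which the condition of Theorem 1 holds, and put $\Delta=\|f-f_0\|$. By (5.2), (2.2) with $p=2$, and Chebyshev's inequality, with probability at least $1-\beta$,

$$|U_m|+|L_m(f_0)|\le\eta\Delta^2+C_{\eta,\beta}\frac{\|f\|\sqrt{D_m}}n\le2\eta\Delta^2+C'_{\eta,\beta}W_m(f_0,x_m).$$

The second inequality uses $\|f\|\le\|f_0\|+\Delta$. On this event, (5.1) and (5.5) give

$$\hat T_m(f_0)-t_m(f_0)\ge(1-2\eta)\Delta^2-B_m(f-f_0)-(1+\eta)V_m(f_0)-CW_m(f_0,x_m).$$

The right-hand side is positive if $\eta$ is chosen so that $1+\eta\le(1+\varepsilon)(1-2\eta)$. $\square$

5.2. *Proof of Corollary* 1. For $s,r,b>0$, let $\tau=\tau_n(s,r,b)$ solve the first equation below. By (2.1), it then satisfies the second:

$$\frac{2b\|K_{(s,\tau)}\|\sqrt{\ell_n}}n=\frac{4s}d\,r\tau^{-2s},\qquad\Big(1+\frac{4s}d\Big)r\tau^{-2s}=\Psi_s(r,b)\varrho_n^2(s).\tag{5.6}$$

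In particular, $\tau_n(s,r,b)\asymp(n/\sqrt{\ell_n})^{2/(4s+d)}$.

LEMMA 2. *Fix $s,r,b,b',\eta>0$ and $p>2$. There are $m_n\in\mathcal M$ such that, for large $n$,*

$$B_{m_n}(u)+V_{m_n}(h)\le(1+\eta)\Psi_s(r,b)\varrho_n^2(s),\qquad W_{m_n}(h,x_{m_n}+\log n)=o(\varrho_n^2(s)),$$

*uniformly over $|u|_s^2\le r$, $\|h\|\le b$ and $\|h\|_p\le b'$.*

PROOF. Fix a large $k$, and take $j=\lceil ks\rceil$ and $i=\lceil k\log\tau_n\rceil$. Since $j/k\ge s$, we have $1-w_{m_n}(\omega)\le|\omega/\tau_n|^{2s}$. Hence $B_{m_n}(u)\le r\tau_n^{-2s}$.

As $i\asymp\log n$, we have $x_{m_n}\sim\ell_n$. The ratio $\|K_{m_n}\|/\|K_{(s,\tau_n)}\|$ tends to 1 as $k\to\infty$, uniformly in $n$. The first claim now follows from (5.6).

Write $D=D_{m_n}$, so that $\varrho_n^2(s)\asymp\sqrt{D\ell_n}/n$. By (2.2), the ratio of $W_{m_n}$ to $\varrho_n^2(s)$ is at most a constant times

$$\ell_n^{-1/2}+D^{1/p-1/2}\log n+\sqrt D\,(\log n)^2/n.$$

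This tends to 0 because $D\asymp(n/\sqrt{\ell_n})^{2d/(4s+d)}$. $\square$

Apply Lemma 2 with $u=f-f_0$, $h=f_0$, $r=R^2$ and $b=\|f_0\|$. Corollary 1 follows from Theorem 1, since $\varepsilon$ and $\eta$ are arbitrary. $\square$

5.3. *Proof of Theorem* 2. Fix $m=(a,\tau)$ and write $D=D_m$.

5.3.1. *An entropy bound.* We claim that, for every probability measure $\nu$ and $0<\eta\le1$, the class $\{K_m*g/D:g\in\mathcal F\}$ is covered by at most $(C_d/\eta)^{C_d}$ balls of radius $\eta$ in $\mathbb L_2(\nu)$.

The function $\bar K(y)=K_m(y/\tau)/D$ is radial and $2\pi$-Lipschitz. Since $\int|\nabla w_{(a,1)}|\le dv_d$, integration by parts gives $|\bar K(y)|\le d/(2\pi|y|)$. With $T=d/\eta$, it follows that

$$|\bar K(y)-\bar K(y')|\le2\pi\big||y|\wedge T-|y'|\wedge T\big|+\eta.$$

The functions $(x,z)\mapsto(\tau|x-\mu-Az|\wedge T)/T$ are obtained by applying one monotone map to polynomials of degree at most 2 on $\mathbb R^{2d}$. They form a VC-subgraph class with values in $[0,1]$, whose index is bounded in terms of $d$. Its covering numbers at radius $\eta'$ are thus at most $(C_d/\eta')^{C_d}$ in $\mathbb L_2$ of any probability measure [22, Lemmas 2.6.15 and 2.6.18, Theorem 2.6.7].

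Taking $\eta'=\eta/(2\pi T)$ gives a bound of the same form for the functions $\bar K(\tau(x-\mu-Az))$ in $\mathbb L_2(\nu\otimes f_0)$. Finally,

$$K_m*g_{\mu,A}(x)/D=\int\bar K(\tau(x-\mu-Az))f_0(z)\,dz,$$

and the claim follows from Jensen's inequality, as in [18].

5.3.2. *Control of $L_m(g)$.* We use the following case of [3, Corollary 5.1]. Let $\mathcal G$ be a class of functions bounded by $b$, separable for the supremum norm, with $\sup_{\mathcal G}Ph^2\le\sigma^2\le b^2$. Suppose its $\mathbb L_2(\nu)$ covering numbers at radius $\eta b$ are at most $(A_0/\eta)^{v_0}$ for all $\nu$ and $0<\eta\le1$, where $A_0\ge e$ and $v_0\ge1$. Then

$$\mathbb E\sup_{h\in\mathcal G}|(P_n-P)h|\le C\big(\sigma\sqrt{J/n}+bJ/n\big),\qquad J=v_0\log(A_0b/\sigma).$$

Let $r_*^2=\Lambda_m(f)(\log n)/n+D(\log n)^2/n^2$. For $r\ge r_*$, consider

$$\mathcal G_r=\{K_m*(f-g):\ g\in\mathcal F,\ Q_m(f-g)\le r^2\}.$$

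This class is separable, by continuity in $(\mu,A)$. We may take $b=r\sqrt D$ and $\sigma^2=r^2\max(\Lambda_m(f),D/n)$. Since $b\ge D/n$, Section 5.3.1 allows $A_0=C_dn$. Also $b/\sigma\le\sqrt n$, so $J\le C_d\log n$. The expected supremum over $\mathcal G_r$ is therefore at most $C_drr_*$.

Let $r_k=2^k\lambda r_*$ for $k\ge0$, with $\lambda\ge1$. By Markov's inequality, the probability that the supremum over $\mathcal G_{r_k}$ exceeds $\eta r_k^2/8$ for some $k$ is at most $16C_d/(\eta\lambda)$. Choose $\lambda$ to make this at most $\beta/2$. Outside this event, using for each $g$ the least $k$ with $Q_m(f-g)\le r_k^2$,

$$|L_m(g)|\le\eta Q_m(f-g)+C_{d,\eta,\beta}\,r_*^2\qquad\text{for all }g\in\mathcal F.\tag{5.7}$$

5.3.3. *Conclusion.* By (5.2), $|U_m|\le C_\beta\|f\|\sqrt D/n$ with probability at least $1-\beta/2$. Put $\Delta=\|f-g\|$. By (2.2), replacing $g$ by $f$ on the right-hand side of (5.5) costs at most

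$$C_\eta\Delta\sqrt D\,x_m/n\le\eta\Delta^2+C'_\eta Dx_m^2/n^2.$$

Together with (5.1) and (5.7), this shows that with probability at least $1-\beta$, for all $g\in\mathcal F$,

$$\hat T_m(g)-t_m(g)\ge(1-2\eta)\Delta^2-B_m(f-g)-(1+\eta)V_m(f)-CW_m(f,x_m+\log n).$$

We conclude as for Theorem 1. $\square$

5.4. *Proof of Corollary* 2. Say that $g$ is *$(T,c)$-close* to $f$ if $N_T(f-g)<c$. This condition becomes stronger as $T$ increases or $c$ decreases.

LEMMA 3. *Fix $T,c>0$. With $\mathbb P_f$-probability tending to* 1, *uniformly in $f$, every $g\in\mathcal F$ that is not $(T,c)$-close to $f$ is rejected.*

PROOF. Fix $m=(1,\tau)\in\mathcal M$ with $\tau\ge2T$. For such $g$ we have $Q_m(f-g)\ge3c/4$. By (5.2), $U_m=O_P(1/n)$ and $t_m(g)\le2D_m/(n\sqrt{\alpha\pi_m})$. Moreover, $\sup_gL_m^2(g)\le16D_mQ_m(P_n-P)$, and $\mathbb EQ_m(P_n-P)\le D_m/n$. Now use (5.1). $\square$

LEMMA 4. *For $s,R,\delta>0$ there are $T,c,M>0$ with the following property. If $g_{\mu,A}\in\mathcal F$ is $(T,c)$-close to some $f\in\mathcal B_s(R,\delta)$, then $\|A\|\vee\|A^{-1}\|\le M$. If $\|A\|$ is bounded on $\Theta$, this also holds for $\delta=0$.*

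PROOF. Write $g=g_{\mu,A}$, so that $|\hat g(\omega)|=|\hat f_0(A^\top\omega)|$. Choose $T_0$ such that $N_{T_0}(f)\ge\delta^2/2$ on $\mathcal B_s(R,\delta)$. For some unit vector $e$, we have $|A^\top\omega|\ge\|A\||\omega\cdot e|$ for all $\omega$. By the Riemann–Lebesgue lemma, $N_{T_0}(g)\to0$ as $\|A\|\to\infty$. So there is $M_1$ such that $\|A\|>M_1$ implies $N_{T_0}(f-g)\ge\delta^2/8$. This is the only use of $\delta$.

Now suppose $\|A\|\le M_1$. Choose $t_0>0$ such that $|\hat f_0(\omega)|\ge1/2$ for $|\omega|\le2t_0$. Take a unit vector $e'$ with $|A^\top e'|=1/\|A^{-1}\|$, and consider the cylinder

$$\{te'+\omega':\ |t|\le T_1,\ \omega'\perp e',\ |\omega'|\le t_0/M_1\}.$$

Choose $T_1$ so that its volume is $4(1+\sqrt{v_d+R^2})^2$. If $\|A^{-1}\|\ge T_1/t_0$, then $|\hat g|\ge1/2$ on the cylinder. Since $\|f\|^2\le v_d+R^2$, we get $N_T(f-g)\ge1$ for $T\ge T_1+t_0/M_1$. $\square$

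We need two more facts. First, if $\|A\|\vee\|A^{-1}\|\le M$, a change of variables gives

$$\int_{|\omega|>T}|\omega|^{2s}|\hat g_{\mu,A}|^2\le M^{d+2s}\int_{|\omega|>T/M}|\omega|^{2s}|\hat f_0|^2.\tag{5.8}$$

Second, $\mathcal B_s(R,0)$ is bounded in $\mathbb L_p$ for some $p>2$. Indeed, $|\hat f|\le1$, and by Hölder's inequality the integral of $|\hat f|^{p'}$ over $2^k<|\omega|\le2^{k+1}$ is at most $C2^{kd(1-p'/2)-ksp'}$. This is summable for $p'<2$ close to 2, and the Hausdorff–Young inequality applies.

5.4.1. *Proof of* (3.1). Let $f\in\mathcal S_s(R,\delta)$, and let $M$ be given by Lemma 4.

Suppose first that $|f_0|_s=\infty$. For large $T$, we have $\int_{|\omega|\le T}|\omega|^{2s}|\hat g_{\mu,A}|^2\ge4R^2$ whenever $\|A\|\vee\|A^{-1}\|\le M$. Then $N_T(f-g_{\mu,A})\ge R^2T^{-2s}$. So, for suitable $(T,c)$, no member of $\mathcal F$ is close to $f$. By Lemma 3, the separation rate is zero for large $n$.

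Suppose now that $|f_0|_s<\infty$, and fix $\eta\in(0,1)$. Let $u^<$ and $u^>$ be the parts of $u$ with frequencies $|\omega|\le T$ and $|\omega|>T$. By Lemma 4 and (5.8), we may choose $T$ large, and then $c$ small, so that every $g\in\mathcal F$ close to $f$ satisfies

$$|g^>|_s\le\eta,\qquad|(f-g)^<|_s\le\eta,\qquad\|f-g\|^2\le c+(R+1)^2T^{-2s}\le\eta^2.$$

Then $|f^<|_s\ge|g|_s-2\eta$ and $|f-g|_s\le2\eta+(R^2-|f^<|_s^2)^{1/2}$. Hence

$$|f-g|_s^2\le(R^2-|g|_s^2)_++C_R\eta,\qquad\|f\|\le\|g\|+\eta.$$

Round $|f-g|_s^2$ and $\|f\|$ up to positive multiples $r$ and $b$ of $\eta$. As $f$ and $g$ vary, only a finite number $N$ of pairs $(r,b)$ occur. Since $\Psi_s$ is monotone and uniformly continuous on bounded sets, each pair satisfies $\Psi_s(r,b)\le\Gamma_s(R)+\varpi(\eta)$, where $\varpi(\eta)\to0$ as $\eta\to0$.

For each pair, apply Theorem 2 at the index given by Lemma 2, with $\varepsilon=\eta$ and error probability $\beta/(2N)$. Apply Lemma 3 to the $g$ that are not close to $f$. For large $n$, uniformly in $f$, with probability at least $1-\beta$, every $g\in\mathcal F$ such that

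$$\|f-g\|^2>(1+\eta)^3\big(\Gamma_s(R)+\varpi(\eta)\big)\varrho_n^2(s)$$

is rejected. Letting $\eta\to0$ proves (3.1).

5.4.2. *Proof of* (3.2). Suppose first that $\sup_TT^{2s}\int_{|\omega|>T}|\hat f_0|^2=\infty$. Then there are $T'>T\ge1$ such that $\int_{T<|\omega|\le T'}|\hat g_{\mu,A}|^2\ge4R^2T^{-2s}$ whenever $\|A\|\vee\|A^{-1}\|\le M$. As above, Lemma 3 suffices.

Otherwise, every $g$ close to $f$ satisfies $\int_{|\omega|>t}|\hat f-\hat g|^2\le Ct^{-2s}$ for all $t>0$. Since $1-w_m(\omega)=\int_0^1\mathbb I_{|\omega|>\tau t^{1/(2a)}}\,dt$, for $a>s$ we get

$$B_m(f-g)\le C\tau^{-2s}\int_0^1t^{-s/a}dt=C'\tau^{-2s}.$$

Take $m\in\mathcal M$ with $k=1$, a fixed integer $a>s$ and $\tau\asymp(n/\sqrt{\ell_n})^{2/(4s+d)}$. As in Lemma 2, all terms in Theorem 2 are $O(\varrho_n^2(s))$. Theorem 2 and Lemma 3 give (3.2). $\square$

5.5. *Proof of Theorem* 3. Fix the following data:

- a density $g\in\mathbb L_p$, with $2<p<\infty$;
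- an interval $I=[s_-,s_+]\subset(0,\infty)$, and numbers $r>0$ and $\theta\in(0,1)$;
- a compactly supported function $\psi$ with $0\le\psi\le g$, $|\psi|_{s_+}<\infty$ and $\kappa:=\|\psi\|/\|g\|>0$;
- a positive sequence $y_n\to0$.

Constants may depend on these data, and all estimates are uniform in $s\in I$. Ratios with denominator $g$ are set to 0 where $g=0$.

5.5.1. *The prior.* For $s\in I$, let $\tau=\tau_n(s,r,\|g\|)$, $m=(s,\tau)$ and $D=D_m$. Put

$$\gamma=\frac{2\theta\sqrt{\ell_n}}{n\|g\|\|K_m\|},\qquad q=\gamma\|\psi\|^2\|K_m\|^2.$$

By (5.6),

$$q=\frac{2\theta\kappa^2\|g\|\|K_m\|\sqrt{\ell_n}}n=\theta\kappa^2\frac{4s}d\,r\tau^{-2s}\asymp\gamma D.\tag{5.9}$$

Also $n^c\le D\le n^{2-c}$ for some $c>0$ and all large $n$.

Let $\xi$ be a centered stationary Gaussian field with covariance $\gamma K_m(x-y)$. Its spectrum is compact, so we may take its paths to be smooth. Define

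$$\zeta=\int\psi\xi\Big/\int\psi,\qquad u=\psi(\xi-\zeta).$$

Then $\int u=0$ and $\mathbb E\zeta^2\le C\gamma$. By (5.3) and (2.2), the covariance operators of $\psi\xi$ and $u$ in $\mathbb L_2$ have norm at most $C\gamma D^{2/p}$.

LEMMA 5. *In probability, $\|u/g\|_\infty\to0$, $N_{y_n\tau}(u)/q\to0$, and*

$$\frac{Q_m(u)}q\to1,\qquad|u|_s^2\to\theta\kappa^2r,\qquad\frac{\|u\|^2}{\varrho_n^2(s)}\to\theta\kappa^2\Psi_s(r,\|g\|).$$

PROOF. The field $\xi(\cdot/\tau)/\sqrt{\gamma D}$ and its gradient have bounded variances. Sobolev's inequality on unit cubes gives, for $k>d$,

$$\mathbb E\sup_{\operatorname{supp}\psi}|\xi|^k\le C_k\tau^d(\gamma D)^{k/2}\le C'_k\tau^{d-ks_-}.$$

Taking $k$ large proves the first claim.

Write $w=w_{(s,1)}$ and $F_G(h)=\int G(\omega/\tau)|\hat h(\omega)|^2d\omega$. Here $G(y)$ is one of the four functions

$$1,\qquad w(y),\qquad(|y|^{2s}-1)_+,\qquad\mathbb I_{|y|\le y_n}.$$

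The spectral representation of $\xi$ gives

$$\mathbb EF_G(\psi\xi)=\gamma\tau^d\iint G(y+\omega/\tau)w(y)|\hat\psi(\omega)|^2\,dy\,d\omega=\gamma\tau^d\Big(\|\psi\|^2\int Gw+o(1)\Big).$$

For the first three functions, the last step is dominated convergence, using $|\psi|_{s_+}<\infty$. For the fourth, the double integral is at most $v_dy_n^d\|\psi\|^2$.

For the last two functions the expectation is thus $o(q)$. For the first two, $F_G(\psi\xi)$ is a Gaussian quadratic form with variance at most $C\gamma D^{2/p}q=o(q^2)$. In all four cases $\mathbb EF_G(\zeta\psi)=O(\gamma)=o(q)$, and $\sqrt{F_G}$ is a seminorm, so the same limits hold for $u$.

By (2.1), we obtain $Q_m(u)/q\to1$ and $\|u\|^2/q\to1+d/(4s)$. Since $|y|^{2s}=1-w(y)+(|y|^{2s}-1)_+$, we also get $\tau^{-2s}|u|_s^2/q\to d/(4s)$. Now use (5.6) and (5.9). $\square$

Let $\mathcal U_{n,s}$ be the set of realizations of $u$ for which the five limits in Lemma 5 hold with error at most $\eta_n$. We let $\eta_n\to0$ so slowly that $\inf_{s\in I}\mathbb P(u\in\mathcal U_{n,s})\to1$. For large $n$ and $u\in\mathcal U_{n,s}$, the function $g+u$ is a density.

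5.5.2. *A truncated second moment.*

PROPOSITION 1. *Let $s_1,\dots,s_N\in I$ depend on $n$, with $N\ge(\log n)^\theta$ and $|s_j-s_k|\ge\ell_n^2/\log n$ for $j\ne k$. If $\mathbb P_g(\Phi_n=1)\le\alpha$, then*

$$\max_{j\le N}\ \sup_{u\in\mathcal U_{n,s_j}}\mathbb P_{g+u}(\Phi_n=0)\ge1-\alpha-o(1).$$

PROOF. Objects attached to $s_j$ carry the index $j$. Fix $\eta\in(0,1/6)$ with $\theta(1+12\eta)<1$. Define

$$\mathcal L_j=\mathbb E_{u_j}\Big[\mathbb I_{u_j\in\mathcal U_{n,s_j}}\prod_{i=1}^n\Big(1+\frac{u_j}g(X_i)\Big)\Big],\qquad E_j=\{\hat T_{m_j}(g)\le(1+\eta)q_j\},$$

and $\bar{\mathcal L}=N^{-1}\sum_j\mathcal L_j\mathbb I_{E_j}$. The maximum in the proposition is at least $\mathbb E_g[\bar{\mathcal L}(1-\Phi_n)]$. It therefore suffices to show that $\mathbb E_g(\bar{\mathcal L}-1)^2\to0$.

(a) The first moment. Suppose the sample has a density $h\le2g$ with $Q_m(h-g)\le3q$. Then (5.2), (2.2) and (5.9) give

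$$\mathbb E_hU_m^2\le Cq^2/\ell_n,\qquad\mathbb E_hL_m^2(g)\le Cq^2D^{1/p-1/2}.\tag{5.10}$$

By (5.1), $\mathbb P_{g+u}(E_j)\to1$ uniformly over $u\in\mathcal U_{n,s_j}$. Hence $\mathbb E_g\bar{\mathcal L}\to1$.

(b) A Laplace transform. Draw $u$ and $u'$ independently from the priors with indices $j$ and $k$, and let $S=\int uu'/g$. We claim that, for $t\in\{1,2\}$,

$$\log\mathbb Ee^{tnS}\le\begin{cases}(2+o(1))\,t^2\theta^2\kappa^2\ell_n,&j=k,\\ o(1),&j\ne k.\end{cases}\tag{5.11}$$

Let $\phi=\psi/\sqrt g$, so that $\phi^2\le\psi\le g$. By (5.3), the covariance operators of $\phi\xi$ and $u/\sqrt g$ have norm at most $C\gamma D^{1/p}=o(1/n)$. The Gaussian bilinear form $S$ thus has the law of $\sum_i\lambda_iZ_iZ_i'$, with independent standard normal variables $Z_i,Z_i'$ and $n\max_i|\lambda_i|\to0$. Consequently,

$$\log\mathbb Ee^{tnS}=-\tfrac12\sum_i\log(1-t^2n^2\lambda_i^2)=(\tfrac12+o(1))\,t^2n^2\,\mathbb ES^2.$$

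Let $S_0=\int\phi^2\xi\xi'$. Then

$$S-S_0=-\zeta\langle\phi,u'/\sqrt g\rangle-\zeta'\langle\phi,\phi\xi\rangle,$$

which has second moment $o(n^{-2})$ by independence. Moreover,

$$\mathbb ES_0^2=\gamma_j\gamma_k\int(w_{m_j}*w_{m_k})\,|\widehat{\phi^2}|^2\le\gamma_j\gamma_k\|w_{m_j}*w_{m_k}\|_\infty\|\psi\|^2.$$

If $j=k$, the supremum norm is at most $\|K_{m_j}\|^2$, so $n^2\mathbb ES_0^2\le4\theta^2\kappa^2\ell_n$.

If $j\ne k$, the supremum norm is at most $D_j\wedge D_k$. The spacing of the $s_j$ gives $|\log(D_j/D_k)|\ge c\ell_n^2$ for large $n$. Hence $n^2\mathbb ES_0^2\le C\ell_ne^{-c\ell_n^2/2}\to0$. This proves (5.11).

On the sets $\mathcal U$ we have $1+S=\int(g+u)(g+u')/g>0$, so $(1+S)^n\le e^{nS}$. It follows that

$$\mathbb E_g\mathcal L_j\mathcal L_k\le1+o(1)\qquad\text{for }j\ne k.\tag{5.12}$$

(c) The diagonal terms. Take $j=k$. By Fubini's theorem,

$$\mathbb E_g[\mathcal L_j^2\mathbb I_{E_j}]=\mathbb E\big[\mathbb I_{u,u'\in\mathcal U_{n,s_j}}(1+S)^n\,\mathbb P_h(E_j)\big],\qquad h=\frac{(g+u)(g+u')}{(1+S)g}.\tag{5.13}$$

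The bound on the covariance operator of $u$ gives

$$\mathbb EQ_m^2(u,u')\le C\gamma D^{2/p}\,\mathbb E\|u'\|^2\le Cq^2D^{2/p-1}.$$

So the event $|Q_m(u,u')|>\eta q/2$ has probability $O(n^{-c})$ for some $c>0$. By the Cauchy–Schwarz inequality and (5.11) with $t=2$, it contributes $o(1)$ to (5.13).

Now let $u,u'\in\mathcal U_{n,s_j}$ satisfy $|Q_m(u,u')|\le\eta q/2$. Then $h=(1+o(1))g$ uniformly, and

$$h-g=\frac{u+u'+uu'/g-Sg}{1+S}.$$

Here $\|uu'/g\|\le\eta_n\|u\|$. Also $|S|\le C\eta_n\|u\|$, because $\psi$ has compact support. Therefore $\|h-g-u-u'\|=o(\sqrt q)$, and for large $n$,

$$(2-2\eta)q\le Q_m(h-g)\le3q.$$

By (5.1) under $\mathbb P_h$, the event $E_j$ requires $|L_m(g)|>\eta q$ or $U_m\le-(1-4\eta)q$. The first event has probability $O(n^{-c})$, by (5.10). For the second, apply (5.4) with $\varepsilon=\eta$ and

$$x=(1-6\eta)^2\theta^2\kappa^4\ell_n.$$

By (5.9), the threshold in (5.4) equals $((1+\eta)(1-6\eta)+o(1))q$, which is eventually below $(1-4\eta)q$. Hence $\mathbb P_h(E_j)\le3e^{-x}+O(n^{-c})$.

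Insert this bound and (5.11) into (5.13). Since $2\kappa^2-(1-6\eta)^2\kappa^4\le1+12\eta$, we get

$$\mathbb E_g[\mathcal L_j^2\mathbb I_{E_j}]\le(\log n)^{\theta^2(1+12\eta)+o(1)}=o(N).$$

With (5.12), this gives $\mathbb E_g\bar{\mathcal L}^2\le1+o(1)$, and (a) completes the proof. $\square$

5.5.3. *The exceptional set.* Call $s\in I$ *exceptional* for the data if, for some $n_0$,

$$\mathbb P_{g+u}(\Phi_n=0)\le\beta\qquad\text{for all }n\ge n_0\text{ and all }u\in\mathcal U_{n,s}.$$

Suppose $g\in\mathcal F$ and fix $n_0$. Since $\beta<1-\alpha$, Proposition 1 shows that, for large $n$, every $(\ell_n^2/\log n)$-separated set of such $s$ has fewer than $(\log n)^\theta$ points. These $s$ are thus covered by intervals of total length at most $2\ell_n^2(\log n)^{\theta-1}$, which tends to 0. Hence the exceptional set is Lebesgue null, and so is its union over countably many data.

5.5.4. *Proof of* (i). The lower semicontinuous envelope of $f_0$ equals $f_0$ almost everywhere. So there are smooth compactly supported functions $0\le\psi_k\le f_0$ with $\|\psi_k\|\to\|f_0\|$. Consider the countably many data with $g=f_0$, $\psi=\psi_k$, $y_n=1/n$ and rational $r,\theta,s_\pm$.

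Suppose the inequality in (i) fails at $(s,R)$. Choose such data with $s\in I$, $r\le R^2$ and $\theta\kappa^2\Psi_s(r,\|f_0\|)$ larger than the upper limit in (i). For large $n$ and every $u\in\mathcal U_{n,s}$, we then have $f_0+u\in\mathcal W_s(R)$ and $\|u\|>\rho(\Phi_n,\mathcal W_s(R),\beta)$. So $s$ is exceptional, which proves (i).

5.5.5. *Proof of* (ii). Let $s^*=\sup\{s\ge0:|f_0|_s<\infty\}$. Since $\Gamma_s(R)=0$ for $s>s^*$, we need only consider $s<s^*$. Take rational $r,\theta,s_\pm$ with $s_+<s^*$. Take $g=g_{\mu,A}$ with $(\mu,A)$ in a countable dense subset of $\Theta$; by Section 5.4, $g\in\mathbb L_p$ for some $p>2$. Take $\psi=\chi(\cdot/k)g$ for large integers $k$, where $\chi$ is a smooth compactly supported function with values in $[0,1]$, equal to 1 near the origin.

We first choose $y_n$ so that the perturbation cannot be absorbed by a change of parameter. Let

$$z_n=\sup\{|g'-g|_s:\ s\in I,\ g'\in\mathcal F,\ \|g'-g\|\le1/\log n\}.$$

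For $T\ge1$, the frequencies below $T$ contribute at most $T^{s_+}/\log n$ to this seminorm. For large $n$, those above $T$ contribute an amount that tends to 0 uniformly as $T\to\infty$, by Lemma 4 with $f=g$ and (5.8) at $s_+$. Hence $z_n\to0$. Set $y_n=(z_n+1/n)^{1/(2s_+)}$.

Let $u\in\mathcal U_{n,s}$ and $g'\in\mathcal F$ satisfy $\|g+u-g'\|\le\|u\|$, and put $v=g'-g$. For large $n$, $\|v\|\le2\|u\|\le1/\log n$. Splitting frequencies at $y_n\tau$, and using $\|u\|\asymp\sqrt q\asymp\tau^{-s}$, we get

$$|\langle u,v\rangle|\le N_{y_n\tau}(u)^{1/2}\|v\|+\|u\|(y_n\tau)^{-s}z_n=o(\|u\|^2).$$

Thus, uniformly over $\mathcal U_{n,s}$,

$$\inf_{g'\in\mathcal F}\|g+u-g'\|^2=(1+o(1))\,\theta\kappa^2\Psi_s(r,\|g\|)\,\varrho_n^2(s).\tag{5.14}$$

Next, the scalar product of $g$ and $u$ associated with $|\cdot|_s$ is bounded in absolute value by $T^{2s}\|g\|\|u\|+|g^>|_s|u|_s$, for any cutoff $T$. It therefore tends to 0, and

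$$|g+u|_s^2=|g|_s^2+\theta\kappa^2r+o(1).\tag{5.15}$$

Suppose the inequality in (ii) fails at $(s,R,\delta)$. The quantities $\|g_{\mu,A}\|$ and $|g_{\mu,A}|_s$ are continuous in $(\mu,A)$, and $\kappa\to1$ as $k\to\infty$. So we can choose data with $s\in I$ and $r<R^2-|g|_s^2$, such that $\theta\kappa^2\Psi_s(r,\|g\|)$ exceeds both the upper limit in (ii) and $\Psi_s(R^2,\delta)$. The latter inequality forces $\|g\|>\delta$.

For large $n$ and all $u\in\mathcal U_{n,s}$, (5.15) now gives $g+u\in\mathcal S_s(R,\delta)$. By (5.14), the distance from $g+u$ to $\mathcal F$ exceeds $\rho(\Phi_n,\mathcal S_s(R,\delta),\beta)$. So $s$ is exceptional for one of countably many data, and Section 5.5.3 completes the proof. $\square$
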